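\documentclass{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{testing}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{problem}{Problem}

\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newcommand{\qedc}{{\qed}~{\rm Claim.}}
\newenvironment{cproof}{\begin{proof}[Proof of Claim.]}
{\qedc\renewcommand{\qed}{}\end{proof}}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\famm}[2]{\langle#1\mid#2\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
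\newcommand{\es}{\varnothing}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\va}{\mathbin{\vee_{\mathrm{a}}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jz}{$\langle\vee,0\rangle$}
\newcommand{\jzs}{\jz-sem\-i\-lat\-tice}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}

\begin{document}

\title[Representable semilattices]%
{Representable semilattices: zeros, tensor products, and operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A semilattice is \emph{representable} if it is isomorphic to the semilattice
of compact congruences of a lattice. In 1999, G.~Gr\"atzer and F.~Wehrung
asked whether that lattice can always be chosen with a zero, which would make
the representable semilattices closed under tensor products. We prove that it
can.

\begin{all}{Theorem~\ref{T:Main}}
Every representable semilattice is represented by a lattice with zero, and
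by a bounded lattice if it has a unit. Ideals and tensor products of
representable semilattices are representable.
\end{all}

More generally, every interval in the congruence lattice of a lattice with
isotone operators is the congruence lattice of a lattice with zero. This fails
for operators that are not isotone, and we obtain a new kind of counterexample
to the Congruence Lattice Problem.

\begin{all}{Theorem~\ref{T:Neg}}
There is a Boolean algebra of cardinality $\aleph_2$, with one additional
unary operation, whose congruence lattice is not isomorphic to the congruence
lattice of any lattice.
\end{all}

There are also a module and a ring whose lattices of submodules, resp.\ of
ideals, are distributive and are not congruence lattices of lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Following \cite{Box}, a \jzs\ $S$ is \emph{representable} if
$S\cong\Conc L$, the semilattice of compact congruences of some lattice~$L$.
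It is \emph{$\set{0}$-representable} if $L$ can be chosen with zero, and
\emph{$\set{0,1}$-representable} if $L$ can be chosen bounded. Every
representable semilattice is distributive. The Congruence Lattice Problem asked
for the converse. This holds for distributive lattices with zero
(E.\,T. Schmidt \cite{Schm81}) and for semilattices with at most $\aleph_1$
elements (A.\,P. Huhn \cite{Huhn}). It fails in general (F.~Wehrung
\cite{CLP}), and already at $\aleph_2$ (P.~R\r{u}\v{z}i\v{c}ka \cite{Ruz}). So
the representable semilattices form a class of their own, and one wants to know
which constructions preserve it.

For tensor products, the following is known from Theorems A and B of
\cite{Box}.

\begin{theorem}[Gr\"atzer and Wehrung]\label{T:Box}
Let $S$ and $T$ be \jzs s.
\begin{enumerate}
\item If $S$ and $T$ are $\set{0}$-representable, then so is $S\otimes T$.
\item If $S$ is $\set{0,1}$-representable and $T$ is representable, then
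$S\otimes T$ is representable.
\end{enumerate}
\end{theorem}

The assumptions on the bounds led to the following question, which is listed
again as open in Section~3 of the survey \cite{Surv}.

\begin{all}{Problem~2 in \cite{Box}}
Is every representable semilattice $\set{0}$-representable?
\end{all}

Problem~3 in \cite{Box} is the same question for lattices with permutable
congruences. Neither can be solved by enlarging the given lattice. For
example, a compact congruence of the chain $\ZZ$ collapses only finitely many
covers, so $\ZZ$ has no congruence-preserving extension with zero.
Nevertheless, both problems have positive answers, and so does the analogous
question for bounded lattices.

\begin{all}{Theorem~\ref{T:Main}}
Every representable semilattice is $\set{0}$-representable, and it is
$\set{0,1}$-representable if it has a unit. The same holds for representations
by lattices with permutable congruences. Ideals and tensor products of
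representable semilattices are representable.
\end{all}

We derive this from a result about lattices with additional operations.

\begin{all}{Theorem~\ref{T:Op}}
Every interval in the congruence lattice of a lattice with isotone operators is
isomorphic to the congruence lattice of a lattice with zero.
\end{all}

Our handling of values at infinity follows Section~5 of Wehrung's paper \cite{Five}. There, a tensor
product $K\otimes L$ is described by means of maps into $L$ that are eventually
constant along two infinite chains. Such a map is closed up under infinitely many
rules. The process terminates because it stabilizes first ``at infinity'', and
then at the finitely many remaining places. In \cite{Five}, the first stage
depends on an identity satisfied by $L$. Our closure has the same two stages, but we are free to
design the index set and the rules. We choose them so that each stage takes a
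single step, in any lattice, and so that the rules force exactly the desired
implications between congruences. Two older ideas also enter. Auxiliary elements
that make one congruence force another go back to \cite{GrSc62}. A closure that
terminates because it leaves certain joins unchanged is the basis of the Boolean
triple construction \cite{M3L}.

It is natural to ask whether the operators in Theorem~\ref{T:Op} need to be
isotone. They do.

\begin{all}{Theorem~\ref{T:Neg}}
There is a Boolean algebra of cardinality $\aleph_2$, with one additional
unary operation, whose congruence lattice is not isomorphic to the congruence
lattice of any lattice. Its semilattice of compact congruences is a weakly
distributive image of a Boolean algebra.
\end{all}

This example is beyond the scope of the known obstruction. The argument of
\cite{CLP} excludes, along with lattices, all algebras that carry a
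congruence-compatible structure of join-semilattice with unit, and our algebra
has such a structure. Theorem~\ref{T:Neg} also shows that Schmidt's theorem
\cite{Schm68}, by which every \emph{distributive} image of a generalized Boolean
semilattice is representable, does not extend to \emph{weakly distributive}
images. The proof combines a descending induction modeled on the erosion
argument of \cite{CLP} with a device resembling one in Section~3 of \cite{Five}, namely the
substitution of constants for one of two disjoint blocks of free generators.

Finally, it is proved in \cite{RTW} that the congruence lattice of a lattice
need not be the congruence lattice of any congruence-permutable algebra. In the
other direction, M.~Plo\v{s}\v{c}ica \cite{Plos} found a majority algebra whose
congruence lattice is not that of any lattice. We know of no earlier example
of this sort with distributive and permutable congruences. We obtain both a module
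and a ring.

\begin{all}{Theorem~\ref{T:Ring}}
There are a module and a unital ring, both of cardinality $\aleph_2$, whose
lattices of submodules, resp.\ of two-sided ideals, are distributive and not
isomorphic to the congruence lattice of any lattice.
\end{all}

\section{Basic concepts}\label{S:Basic}

We write $\Con A$ for the congruence lattice of an algebra $A$, and
$\Theta(x,y)$ for the congruence generated by $\seq{x,y}$. A \emph{polynomial}
of a lattice $L$ will always be a unary lattice polynomial with parameters
in~$L$. Polynomials are isotone and preserve all congruences. We need Dilworth's
description of congruence generation, see \cite[Section~III.1]{GLT}.

\begin{lemma}\label{L:Dil}
Let $L$ be a lattice, let $H$ be a set of pairs $\seq{a,b}$ with $a\leqslant b$
in $L$, and let $x\leqslant y$ in $L$. Then $\seq{x,y}$ belongs to the
congruence generated by $H$ if{f} there is a chain
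$x=x_0\leqslant\dots\leqslant x_m=y$ in which every step $\seq{x_j,x_{j+1}}$ has
the form $\seq{p(a),p(b)}$, for some $\seq{a,b}\in H$ and some polynomial $p$.
\end{lemma}

After replacing $p$ by $(p\vee x)\wedge y$, we may assume that $p$ takes its
values in $[x,y]$. The lemma also shows that if $\seq{x,y}\in\alpha\vee\beta$,
for congruences $\alpha$ and $\beta$, then there is a chain from $x$ to $y$ whose
steps lie alternately in $\alpha$ and in $\beta$.

A \emph{lattice with isotone operators} is a pair $\seq{A,\F}$, where $A$ is a
lattice and $\F$ is a set of isotone maps $A\to A$. Its congruences are the
congruences of $A$ preserved by all members of $\F$. By passing to translations,
this covers every algebra obtained from a lattice by adding operations that are
isotone in each variable. It also covers Boolean algebras with operators and
lattice-ordered groups, since complementation and inversion are then preserved
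automatically.

A join-homomorphism $\mu\colon S\to T$ is \emph{weakly distributive} if,
whenever $\mu(x)\leqslant a\vee b$, there are $x_0$, $x_1\in S$ with
$x\leqslant x_0\vee x_1$, $\mu(x_0)\leqslant a$, and $\mu(x_1)\leqslant b$.

We shall work with the following many-sorted form of lattices with operators.

\begin{definition}\label{D:System}
A \emph{system} $\C$ consists of a nonempty family $\famm{C_v}{v\in V}$ of
lattices with zero and, for all $v$, $w\in V$, a set of isotone maps $C_v\to C_w$,
called \emph{arrows}. The identity of each $C_v$ is required to be an arrow.

A \emph{congruence} of $\C$ is a family $\theta=\famm{\theta_v}{v\in V}$, with
$\theta_v\in\Con C_v$, such that every arrow $C_v\to C_w$ maps $\theta_v$ into
$\theta_w$. These families, ordered componentwise, form a lattice $\Con\C$. We say
that $\C$ is \emph{permutable} if $\alpha_v$ and $\beta_v$ permute, for all
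$\alpha$, $\beta\in\Con\C$ and all $v\in V$.
\end{definition}

Arrows need not preserve the zero or any lattice operation.

\begin{definition}\label{D:Base}
A \emph{base} of $\C$ consists of an index $o\in V$ and arrows
$g_v\colon C_o\to C_v$, for $v\in V$, that preserve binary meets and the zero,
with $g_o=\id$. The base is \emph{unital} if every $C_v$ has a unit and every
$g_v$ preserves the unit.
\end{definition}

Any system can be given a base by adding a one-element lattice $C_o$ and the
zero maps $C_o\to C_v$. This affects neither $\Con\C$ nor permutability.

\section{A lattice of eventually constant maps}\label{S:Maps}

In this section and the next, we fix a system $\C$ with a base.

We define inductively a set $P$ of \emph{nodes}, each with a \emph{type} in $V$.
\begin{itemize}
\item[---] For $v\in V$ and $i<3$, the pair $\seq{v,i}$ is a node of type $v$,
called a \emph{root}.
\item[---] Let $r$ and $s$ be nodes of types $w$ and $v$, respectively, and let
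$f\colon C_v\to C_w$ be an arrow. We call $\lambda=\seq{r,s,f}$ a \emph{link
into~$r$}. It gives rise to two new nodes $\lambda_0=\seq{r,s,f,0}$ and
$\lambda_1=\seq{r,s,f,1}$, both of type $w$, which are \emph{children} of $r$.
\end{itemize}
A node $t$ \emph{lies over} $r$ if $t$ is reached from $r$ by passing to a child
finitely many times, possibly zero. Thus $P$ is a forest. Every node lies over
finitely many nodes, all of its own type, and exactly one of them is a root. No
node lies over two distinct children of the same node. Because of the identity
arrows, there are infinitely many nodes of each type. For a node $r$ of type $v$,
we write $C_r$, $g_r$, $\theta_r$ for $C_v$, $g_v$, $\theta_v$.

Let $\A$ be the set of all $x\in\prod_{r\in P}C_r$ for which there is $z\in C_o$
such that
 \[
 x(r)\geqslant g_r(z)\text{ for all }r\in P,\text{ with equality for all but
 finitely many }r.
 \]
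Then $z$ is the value of $x$ at almost all nodes of type $o$, and we denote it by
$x(\infty)$. The finitely many nodes $r$ with $x(r)\neq g_r(x(\infty))$ are
\emph{exceptional} for $x$. We order $\A$ componentwise. Note that $x\leqslant y$
implies $x(\infty)\leqslant y(\infty)$.

\begin{lemma}\label{L:Alat}
The poset $\A$ is a lattice. Meets are computed componentwise, and the join
$\va$ is given by
 \[
 (x\va y)(r)=x(r)\vee y(r)\vee g_r(x(\infty)\vee y(\infty)).
 \]
\end{lemma}

\begin{proof}
Since the maps $g_r$ preserve meets, the componentwise meet of $x$ and $y$ lies
in~$\A$, with value $x(\infty)\wedge y(\infty)$ at infinity. Since they are
isotone, $x\va y$ lies in $\A$, with value $x(\infty)\vee y(\infty)$ at infinity.
Any upper bound $w\in\A$ of $x$ and $y$ satisfies
$w(\infty)\geqslant x(\infty)\vee y(\infty)$, so $w\geqslant x\va y$.
\end{proof}

For $x\in\A$, let $\hat{x}(r)$ be the join of all $x(t)$ with $t$ lying over $r$.
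If $E$ is any finite set of nodes containing those exceptional for $x$, then
 \begin{equation}\label{Eq:hat}
 \hat{x}(r)=g_r(x(\infty))\vee\bigvee\setm{x(t)}{t\in E,\ t\text{ lies over }r}.
 \end{equation}
Hence $\hat{x}\in\A$ and $\hat{x}(\infty)=x(\infty)$. The map $x\mapsto\hat{x}$
is a closure operator, so
 \begin{equation}\label{Eq:inv}
 x\leqslant y\leqslant\hat{x}\quad\text{implies}\quad\hat{y}=\hat{x},
 \qquad\text{for all }x,\,y\in\A.
 \end{equation}
For $x\in\A$ and a link $\lambda=\seq{r,s,f}$, we put
 \begin{align*}
 \ell(x)&=\hat{x}(\seq{o,0})\wedge\hat{x}(\seq{o,1})\in C_o,\\
 x[\lambda]&=\hat{x}(\lambda_0)\wedge\hat{x}(\lambda_1)\wedge f(\hat{x}(s))
 \in C_r.
 \end{align*}
Observe that $\ell(x)\geqslant x(\infty)$.

\begin{definition}
An element $x\in\A$ is \emph{closed} if $\ell(x)=x(\infty)$ and
$x[\lambda]\leqslant x(r)$, for every node $r$ and every link $\lambda$ into $r$.
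We denote by $L$ the set of closed elements.
\end{definition}

We close up an element in two steps. The first adjusts the value at infinity,
and the second changes finitely many further values. Put
 \begin{align*}
 x'(r)&=x(r)\vee g_r(\ell(x)),\\
 x^+(r)&=x(r)\vee\bigvee\setm{x[\lambda]}{\lambda\text{ is a link into }r}.
 \end{align*}
Then $x'\in\A$ and $x'(\infty)=\ell(x)$. Call a link $\lambda$ \emph{active} for
$x$ if some node exceptional for $x$ lies over $\lambda_0$. Only finitely many
links are active. If a link $\lambda$ into $r$ is not active, then
$x[\lambda]\leqslant\hat{x}(\lambda_0)=g_r(x(\infty))\leqslant x(r)$. So the join
defining $x^+(r)$ may be restricted to the active links. Therefore $x^+$ is well
defined, $x^+\in\A$, and $x^+(\infty)=x(\infty)$. We put $\tilde{x}=(x')^+$.

\begin{lemma}\label{L:Closure}
For every $x\in\A$, the element $\tilde{x}$ is the least closed element
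above~$x$.
\end{lemma}

\begin{proof}
Put $y=x'$. Then $\hat{y}(r)=\hat{x}(r)\vee g_r(\ell(x))$, for all $r$. Since
$g_o=\id$, the maps $\hat{y}$ and $\hat{x}$ agree at $\seq{o,0}$ and at
$\seq{o,1}$. Hence $\ell(y)=\ell(x)=y(\infty)$.

For a link $\lambda$ into $r$, we have
$y[\lambda]\leqslant\hat{y}(\lambda_0)\leqslant\hat{y}(r)$. Thus
$y\leqslant y^+\leqslant\hat{y}$, and $\widehat{y^+}=\hat{y}$ by \eqref{Eq:inv}.
It follows that
 \[
 \ell(y^+)=\ell(y)=y(\infty)=y^+(\infty)\quad\text{and}\quad
 y^+[\lambda]=y[\lambda]\leqslant y^+(r).
 \]
So $\tilde{x}=y^+$ is closed, and it lies above $x$. Both maps $x\mapsto x'$ and
$x\mapsto x^+$ are isotone and fix every closed element, which gives minimality.
\end{proof}

Consequently, $L$ is a lattice. Its meets are computed componentwise, and the
join $x\vee y$ is the closure of $x\va y$. The zero map is closed, so $L$ has a
zero. If the base is unital, then the map with all values $1$ lies in $\A$ and is
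closed, so $L$ is bounded.

\section{The congruences of $L$ are those of the system}\label{S:Con}

For $\theta\in\Con\C$ and $x$, $y\in\A$, let $x\equiv_\theta y$ mean that
$\seq{x(r),y(r)}\in\theta_r$ for all nodes~$r$.

\begin{lemma}\label{L:Compat}
The relation $\equiv_\theta$ is a congruence of $\A$, and it is preserved by
$x\mapsto\tilde{x}$. Hence its restriction $\eps(\theta)$ to $L$ is a congruence
of $L$.
\end{lemma}

\begin{proof}
Let $x\equiv_\theta y$. Then $\seq{x(\infty),y(\infty)}\in\theta_o$. As the $g_r$
are arrows, Lemma~\ref{L:Alat} shows that $\equiv_\theta$ is a congruence of $\A$.
By using \eqref{Eq:hat} with the same set $E$ for $x$ and $y$, we get
$\hat{x}\equiv_\theta\hat{y}$. Hence $\seq{\ell(x),\ell(y)}\in\theta_o$, so
$x'\equiv_\theta y'$. Moreover, $\seq{x[\lambda],y[\lambda]}\in\theta_r$ for every
link $\lambda$ into $r$. Both $x^+(r)$ and $y^+(r)$ can be computed from the
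finitely many links that are active for $x$ or for $y$, so $x^+\equiv_\theta y^+$.
\end{proof}

\begin{notation}
For a node $r$ and $a\in C_r$, let $a^r\in\A$ be the map with value $a$ at $r$ and
value $0$ elsewhere.
\end{notation}

The map $\widehat{a^r}$ vanishes at one or both of $\seq{o,0}$, $\seq{o,1}$, and at
one or both of $\lambda_0$, $\lambda_1$, for every link $\lambda$. Therefore $a^r$
is closed, and $a\mapsto a^r$ is a lattice embedding of $C_r$ into~$L$. Since
$a^r\equiv_\theta b^r$ if{f} $\seq{a,b}\in\theta_r$, the map
$\eps\colon\Con\C\to\Con L$ is an order-embedding.

To prove that $\eps$ is surjective, we fix $\psi\in\Con L$. For each node $r$, we
define a congruence of $C_r$ by
 \[
 \psi^r=\setm{\seq{a,b}}{\seq{a^r,b^r}\in\psi}.
 \]

\begin{lemma}\label{L:Force}
Let the nodes $s$ and $r$ lie over distinct roots, at least one of which has the
form $\seq{v,2}$. Then every arrow $f\colon C_s\to C_r$ maps $\psi^s$ into
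$\psi^r$.
\end{lemma}

\begin{proof}
Let $\seq{a,b}\in\psi^s$. Put $e=f(a)\vee f(b)$ and $\lambda=\seq{r,s,f}$. For
$c\in\set{a,b}$, let $x\in\A$ take the value $c$ at $s$, the value $e$ at
$\lambda_0$ and $\lambda_1$, and the value $0$ elsewhere. By the assumption on the
roots, $x$ vanishes on all nodes over $\seq{o,0}$ or on all nodes over
$\seq{o,1}$. So $\ell(x)=0$ and $x'=x$. Furthermore, $x(r)=0$, $\hat{x}(s)=c$,
$\hat{x}(\lambda_0)=\hat{x}(\lambda_1)=e$, and $\hat{x}$ vanishes at all other
children of $r$. Hence $\tilde{x}(r)=e\wedge f(c)=f(c)$. Now $\tilde{x}$ is the
join of $c^s$, $e^{\lambda_0}$, and $e^{\lambda_1}$ in $L$, so
 \[
 (c^s\vee e^{\lambda_0}\vee e^{\lambda_1})\wedge e^r=f(c)^r,
 \qquad\text{for }c\in\set{a,b}.
 \]
Thus $\seq{a^s,b^s}\in\psi$ implies $\seq{f(a)^r,f(b)^r}\in\psi$.
\end{proof}

\begin{lemma}\label{L:Theta}
There is $\theta\in\Con\C$ such that $\psi^r=\theta_r$ for every node $r$.
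\end{lemma}

\begin{proof}
Put $\theta_v=\psi^{\seq{v,2}}$. We apply Lemma~\ref{L:Force} to the identity of
$C_v$, in both directions. If $r$ lies over $\seq{v,0}$ or $\seq{v,1}$, this gives
$\psi^r=\theta_v$. If $r$ lies over $\seq{v,2}$, it gives
$\psi^r=\psi^{\seq{v,0}}=\theta_v$. Finally, an arrow $C_v\to C_w$ maps $\theta_v$
into $\theta_w$, by Lemma~\ref{L:Force} with $s=\seq{v,0}$ and $r=\seq{w,2}$.
\end{proof}

\begin{lemma}\label{L:Onto}
For this $\theta$, we have $\psi=\eps(\theta)$.
\end{lemma}

\begin{proof}
Let $\seq{x,y}\in\psi$. Meeting $x$ and $y$ with $(x(r)\vee y(r))^r$, we obtain
$\seq{x(r),y(r)}\in\psi^r$, for every $r$. So $x\equiv_\theta y$.

Conversely, let $x\equiv_\theta y$ in $L$, and let $E$ be the set of nodes that
are exceptional for $x$ or for $y$. In $L$, we have
 \begin{equation}\label{Eq:Dec}
 x=x(\infty)^{\seq{o,0}}\vee x(\infty)^{\seq{o,1}}\vee\bigvee_{r\in E}x(r)^r.
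 \end{equation}
Indeed, the right hand side $w$ lies below $x$. Since $w$ is closed,
$w(\infty)=\ell(w)\geqslant x(\infty)$. Hence
$w(r)\geqslant g_r(x(\infty))=x(r)$ for $r\notin E$, while $w(r)\geqslant x(r)$ is
clear for $r\in E$. The same formula holds for $y$, and corresponding joinands are
congruent modulo $\psi$. So $\seq{x,y}\in\psi$.
\end{proof}

\begin{lemma}\label{L:Perm}
If $\C$ is permutable, then $L$ has permutable congruences.
\end{lemma}

\begin{proof}
Let $\alpha$, $\beta\in\Con\C$ and $x\equiv_\alpha y\equiv_\beta z$ in $L$. Let $E$
be the set of nodes exceptional for $x$ or for $z$. By assumption, there are
$m\in C_o$ and $m_r\in C_r$, for $r\in E$, such that
 \[
 x(\infty)\mathrel{\beta_o}m\mathrel{\alpha_o}z(\infty)\quad\text{and}\quad
 x(r)\mathrel{\beta_r}m_r\mathrel{\alpha_r}z(r).
 \]
Put $w(r)=m_r\vee g_r(m)$ for $r\in E$, and $w(r)=g_r(m)$ otherwise. Then $w\in\A$
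and $x\equiv_\beta w\equiv_\alpha z$. By Lemma~\ref{L:Compat},
$x\equiv_\beta\tilde{w}\equiv_\alpha z$. As $\eps$ is surjective, we are done.
\end{proof}

We summarize Sections \ref{S:Maps} and \ref{S:Con} as follows.

\begin{theorem}\label{T:System}
For every system $\C$, there is a lattice $L$ with zero such that
$\Con L\cong\Con\C$. It can be chosen so that both of the following hold:
\begin{enumerate}
\item If $\C$ has a unital base, then $L$ is bounded.
\item If $\C$ is permutable, then $L$ has permutable congruences.
\end{enumerate}
\end{theorem}

\section{Lattices with isotone operators}\label{S:Op}

It remains to find suitable systems. To get a zero, we cut the given lattice
into its bounded intervals.

\begin{lemma}\label{L:Intervals}
Let $\psi$ be a congruence of a lattice with isotone operators $\seq{A,\F}$, and
let $D$ be the interval $[0,\psi]$ of $\Con\seq{A,\F}$. Then $D\cong\Con\C$ for
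some system $\C$, which is permutable if any two members of $D$ permute.
\end{lemma}

\begin{proof}
We may assume that $\F$ contains the identity and all maps $x\mapsto x\vee c$ and
$x\mapsto x\wedge c$. The lattices of $\C$ are the intervals $I=[a,b]$ of $A$ with
$\seq{a,b}\in\psi$. The arrows from $I$ to $J=[c,d]$ are the maps
$x\mapsto(f(x)\vee c)\wedge d$, for $f\in\F$. Restricting a member of $D$ to these
intervals defines an order-embedding $D\to\Con\C$.

Let $\alpha\in\Con\C$. If $I\subseteq J$, then the inclusion $I\to J$ and the
retraction $J\to I$ are arrows, so $\alpha_I$ is the restriction of $\alpha_J$. The
intervals contained in a given $\psi$-class form a directed family that covers the
class. Hence $\theta=\bigcup_I\alpha_I$ is an equivalence relation on $A$, contained
in $\psi$, whose restriction to each $I$ is $\alpha_I$. For $f\in\F$ and
$I=[a,b]$, the interval $J=[f(a),f(b)]$ belongs to $\C$, and the restriction of
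$f$ to $I$ is an arrow $I\to J$. So $f$ preserves $\theta$. Thus $\theta\in D$, and
the embedding is surjective.

If two congruences of $A$ permute, then so do their restrictions to $[a,b]$, as
we see by applying $x\mapsto(x\vee a)\wedge b$ to the intermediate element.
\end{proof}

To get a unit, we need maps $g_v$ that preserve meets. Polynomials need not do
so, and we remedy this by passing to the region below the graph.

\begin{lemma}\label{L:Unital}
Let $A$ be a lattice with zero such that the unit of $\Con A$ is compact. Then
$\Con A\cong\Con\C$ for some system $\C$ with a unital base, which is permutable
if $A$ has permutable congruences.
\end{lemma}

\begin{proof}
By compactness, the unit of $\Con A$ is $\Theta(0,u)$ for some $u\in A$. Put
$C_o=[0,u]$. For each polynomial $p$ of $A$, put $J_p=[p(0),p(u)]$ and
 \[
 C_p=\setm{\seq{z,y}\in C_o\times J_p}{y\leqslant p(z)}.
 \]
This is a bounded lattice. Joins are componentwise, and
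 \[
 \seq{z,y}\wedge\seq{z',y'}=\seq{z\wedge z',\,y\wedge y'\wedge p(z\wedge z')}.
 \]
The map $g_p\colon z\mapsto\seq{z,p(z)}$ from $C_o$ to $C_p$ preserves meets and
both bounds. The map $y\mapsto\seq{u,y}$ embeds $J_p$ into $C_p$, and
 \begin{equation}\label{Eq:Split}
 \seq{z,y}=g_p(z)\wedge\seq{u,y},\qquad\text{for all }\seq{z,y}\in C_p.
 \end{equation}

Let $V$ consist of $o$ and all polynomials. Every $\theta\in\Con A$ induces,
componentwise, a congruence $\theta_v$ of each $C_v$. The arrows $C_v\to C_w$ of
$\C$ are all isotone maps that send $\theta_v$ into $\theta_w$ for every
$\theta\in\Con A$. The maps $g_p$, together with $g_o=\id$, form a unital base. We
show that $\theta\mapsto\famm{\theta_v}{v\in V}$ is an isomorphism from $\Con A$
onto $\Con\C$.

By Lemma~\ref{L:Dil}, any two elements $x\leqslant y$ of $A$ are joined by a chain
with steps of the form $\seq{p(0),p(u)}$. So a congruence of $A$ is generated by its
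restrictions to the intervals $J_p$, and our map is an order-embedding.

Now let $\alpha\in\Con\C$. Let $\theta$ be the congruence of $A$ generated by all
pairs $y\leqslant y'$ such that $y$, $y'\in J_p$ and
$\seq{u,y}\mathrel{\alpha_p}\seq{u,y'}$, for some $p$. Then
 \begin{equation}\label{Eq:Restr}
 y\mathrel{\theta}y'\quad\text{if{f}}\quad\seq{u,y}\mathrel{\alpha_p}\seq{u,y'},
 \qquad\text{for all }p\text{ and all }y,\,y'\in J_p.
 \end{equation}
To see this, we may assume that $y\leqslant y'$, and then the implication from
right to left is trivial. If $y\mathrel{\theta}y'$, then Lemma~\ref{L:Dil} gives a
chain from $y$ to $y'$ with steps $\seq{q(w),q(w')}$. Here $\seq{w,w'}$ is a
generating pair taken from some $J_{p'}$, and $q$ is a polynomial with values
in~$J_p$. The map $\seq{z,w}\mapsto\seq{u,q(w)}$ is an arrow $C_{p'}\to C_p$, so
$\seq{u,q(w)}\mathrel{\alpha_p}\seq{u,q(w')}$. This proves \eqref{Eq:Restr}.

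Take $p=\id$. The arrows $z\mapsto\seq{u,z}$ and $\seq{z,y}\mapsto y$ between $C_o$
and $C_{\id}$, together with \eqref{Eq:Restr}, give $\alpha_o=\theta_o$. For any
$p$, the maps $\seq{z,y}\mapsto z$, $\seq{z,y}\mapsto\seq{u,y}$, and $g_p$ are
arrows. So, by \eqref{Eq:Split}, $\seq{z,y}\mathrel{\alpha_p}\seq{z',y'}$ if{f}
$z\mathrel{\alpha_o}z'$ and $\seq{u,y}\mathrel{\alpha_p}\seq{u,y'}$. Hence
$\alpha_p=\theta_p$.

Finally, suppose that $A$ has permutable congruences. The induced congruences
then permute on $C_o$ and on $C_o\times J_p$. They also permute on $C_p$, because
they are preserved by the retraction $\seq{z,y}\mapsto\seq{z,y\wedge p(z)}$ of
$C_o\times J_p$ onto~$C_p$.
\end{proof}

\begin{theorem}\label{T:Op}
Let $D$ be an interval in the congruence lattice of a lattice with isotone
operators. Then $D\cong\Con L$ for some lattice $L$ with zero. It can be chosen so
that both of the following hold:
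\begin{enumerate}
\item If the unit of $D$ is compact in $D$, then $L$ is bounded.
\item If any two members of $D$ permute, then $L$ has permutable congruences.
\end{enumerate}
\end{theorem}

\begin{proof}
Isotone operators induce isotone operators on every quotient. So, after factoring
out the least element of $D$, we may assume that $D=[0,\psi]$.
Lemma~\ref{L:Intervals} and Theorem~\ref{T:System} give a lattice with zero whose
congruence lattice is isomorphic to $D$ and that satisfies~(ii). If the unit of $D$
is compact, we apply Lemma~\ref{L:Unital} to that lattice, and then
Theorem~\ref{T:System} once more.
\end{proof}

The case without operators already solves Problems 2 and 3 in \cite{Box}.

\begin{theorem}\label{T:Main}
Let $S$ and $T$ be representable semilattices.
\begin{enumerate}
\item $S$ is $\set{0}$-representable. If $S$ has a unit, then it is
$\set{0,1}$-representable.
\item If $S$ is represented by a lattice with permutable congruences, then the
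lattices in \textup{(i)} can be chosen with permutable congruences.
\item Every ideal of $S$ is representable.
\item $S\otimes T$ is representable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=\Conc A$. For (i) and (ii), apply Theorem~\ref{T:Op} with $D=\Con A$. An
ideal of $S$ with join $\psi$ in $\Con A$ is the semilattice of compact elements of
$[0,\psi]$, which gives (iii). Assertion (iv) follows from (i) and
Theorem~\ref{T:Box}(i).
\end{proof}

\section{An operator that no lattice can imitate}\label{S:Neg}

We regard Boolean algebras also as Boolean rings, and so as vector spaces over
the two-element field $\FF$. We write $\dn b$ for the principal ideal generated by
$b$.

Let $B$ be the free Boolean algebra on a set $\Omega$ of cardinality $\aleph_2$.
For $W\subseteq\Omega$, let $B_W$ be the subalgebra generated by $W$. Let $Y$ be the
set of all linear forms $B\to\FF$, a closed subspace of the compact space $\FF^B$.
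Let $C$ be the Boolean algebra of clopen subsets of $Y$, so that $|C|=\aleph_2$. A
subset $c$ of $Y$ \emph{depends on $W$} if the truth value of $h\in c$ is
determined by the restriction of $h$ to $B_W$. Every member of $C$ depends on a
finite set.

We define linear maps $f\colon B\to C$ and $\varphi\colon B\times C\to B\times C$
by
 \[
 f(b)=\setm{h\in Y}{h(b)=1},\qquad\varphi(b,c)=\seq{0,f(b)}.
 \]
Let $D$ be the set of all ideals $I\times J$ of $B\times C$ such that
$f(I)\subseteq J$. Since $\varphi$ is linear, $D$ is isomorphic to the congruence
lattice of the Boolean algebra $B\times C$ with the additional operation $\varphi$.
It is a complete sublattice of the ideal lattice of $B\times C$, so it is
distributive.

Let $\gamma(b,c)$ be the least member of $D$ containing $\seq{b,c}$, and put
$\gamma(b)=\gamma(b,\es)$. Thus $\gamma(b,c)=\dn b\times J$, where $J$ is the ideal
generated by $c$ and $f(\dn b)$. For $h\in Y$, put
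 \[
 \pi_h=\setm{\seq{b,c}\in B\times C}{h\text{ vanishes on }\dn b\text{ and }h\notin c}.
 \]
The following facts are immediate.

\begin{lemma}\label{L:Facts}\hfill
\begin{enumerate}
\item The map $\gamma$ is a \jz-homomorphism from $B\times C$ onto the semilattice
of compact elements of $D$.
\item If $\gamma(b,c)\subseteq\gamma(b',c')$, then $b\leqslant b'$. Moreover,
$\gamma(0,c)=\set{0}\times\dn c$.
\item Each $\pi_h$ belongs to $D$. Hence $\gamma(b,c)\subseteq\pi_h$ if{f} $h$
vanishes on $\dn b$ and $h\notin c$.
\end{enumerate}
\end{lemma}

From now until the end of Lemma~\ref{L:Erode}, we suppose that $\Con L\cong D$ for
some lattice $L$, and we identify $\Con L$ with $D$.

The compact congruence $\gamma(1)$ is a finite join of principal congruences. So
there are $a<e$ in $L$ such that
 \[
 \Theta(a,e)=\gamma(b_0,c_0)\subseteq\gamma(1),\qquad\text{with }b_0\neq0.
 \]
For $w\in\Omega$, let $w^{(k)}$ be $w$ if $k$ is even and $\neg w$ if $k$ is odd.
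Since $\gamma(1)=\gamma(w)\vee\gamma(\neg w)$, there is a chain
$a=t_w^0\leqslant t_w^1\leqslant\dots\leqslant t_w^n=e$ such that
 \begin{equation}\label{Eq:Chain}
 t_w^{k-1}\equiv t_w^k\pmod{\gamma(w^{(k)})},\qquad\text{for }1\leqslant k\leqslant n.
 \end{equation}
We fix a set $\Omega_1\subseteq\Omega$, of cardinality $\aleph_1$, on which the
length $n$ is constant. Let $K$ be the sublattice of $[a,e]$ generated by all
$t_w^k$ with $w\in\Omega_1$. Then $|K|\leqslant\aleph_1$.

For $x$, $y\in K$, write $\Theta(x,y)=\gamma(b_{xy},c_{xy})$. Choose
$N\subseteq\Omega$, of cardinality $\aleph_1$, such that $b_0\in B_N$ and every
$c_{xy}$ depends on $N$. We put
 \[
 Y_0=\setm{h\in Y}{h\text{ vanishes on }B_N},
 \]
a closed subset of $Y$. The next lemma is where we use that lattice polynomials
are isotone.

\begin{lemma}\label{L:Q}
There is an isotone map $Q\colon K\to C$ with the following properties:
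\begin{enumerate}
\item $Q(a)=\es$ and $Y_0\cap Q(e)\neq\es$.
\item Let $x$, $y\in K$ be congruent modulo both $\gamma(d_0)$ and $\gamma(d_1)$,
where $d_0$, $d_1\in B$, and let $h\in Y_0$ vanish on $\dn(d_0\wedge d_1)$. Then
$h\in Q(x)$ if{f} $h\in Q(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $\eta\in\Omega\setminus N$. As $b_0$ is a nonzero element of $B_N$, there are
Boolean homomorphisms $u_0$, $u_1\colon B\to\FF$ that agree on $B_N$, with
$u_i(b_0)=1$ and $u_i(\eta)=i$. The linear form $h^*=u_0+u_1$ belongs to $Y_0$, and
$h^*(b_0\wedge\eta)=1$.

The congruence $\xi=\gamma(0,f(b_0\wedge\eta))$ is therefore not contained in
$\pi_{h^*}$, while it is contained in $\Theta(a,e)$. Apply Lemma~\ref{L:Dil} to a
comparable pair in $\xi\setminus\pi_{h^*}$. One step of the resulting chain is not
in $\pi_{h^*}$, so there is a polynomial $p$ of $L$ such that
 \[
 \seq{p(a),p(e)}\in\xi\setminus\pi_{h^*}.
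 \]
For $x\in K$, we have $p(a)\leqslant p(x)\leqslant p(e)$, so the compact congruence
$\Theta(p(a),p(x))$ is contained in $\xi$. By Lemma~\ref{L:Facts}, it equals
$\gamma(0,Q(x))$ for a unique $Q(x)\in C$. The map $Q$ is isotone, and
 \begin{equation}\label{Eq:Q}
 h\in Q(x)\quad\text{if{f}}\quad\seq{p(a),p(x)}\notin\pi_h,
 \qquad\text{for all }h\in Y.
 \end{equation}
Thus $Q(a)=\es$ and $h^*\in Q(e)$, which proves (i).

Let $x$, $y$, $d_0$, $d_1$, $h$ be as in (ii). By Lemma~\ref{L:Facts}(ii),
$b_{xy}\leqslant d_0\wedge d_1$, so $h$ vanishes on $\dn b_{xy}$. Next,
$\Theta(x,y)\subseteq\gamma(1)\subseteq\pi_0$, where $0$ is the zero form, so
$0\notin c_{xy}$. Since $c_{xy}$ depends on $N$ and $h\in Y_0$, it follows that
$h\notin c_{xy}$. Hence $\seq{x,y}\in\pi_h$, so $\seq{p(x),p(y)}\in\pi_h$, and we
conclude by \eqref{Eq:Q}.
\end{proof}

For a nonempty finite set $F\subseteq\Omega_1$, we put
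$t_F^k=\bigvee_{w\in F}t_w^k$. In particular, $t_F^0=a$ and $t_F^n=e$.

\begin{lemma}\label{L:Erode}
Let $0\leqslant k\leqslant n$. For every polynomial $q$ of $K$ and every infinite
set $M\subseteq\Omega_1$, there is a nonempty finite set $F\subseteq M$ such that
 \[
 Y_0\cap Q(q(e))\subseteq Q(q(t_F^k)).
 \]
\end{lemma}

\begin{proof}
We use descending induction on $k$. The case $k=n$ is trivial. Assume the
statement for some $k\geqslant1$, and let $q$ and $M$ be given. We may assume that
$M$ is countable. The clopen sets $Q(q(t_F^{k-1}))$, for $F\subseteq M$ finite and
nonempty, form a directed family, and $Y_0\cap Q(q(e))$ is compact. So it is enough
to show that each $h\in Y_0\cap Q(q(e))$ belongs to one of them. We fix such an $h$.

Choose a countable set $Z$, with $M\subseteq Z\subseteq\Omega$, on which all the
sets $Q(q(t_F^{k-1}))$ depend. Pick $\delta\in\Omega_1\setminus Z$.

\begin{claim}
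For $0\leqslant i\leqslant n$, there are $h_i\in Y_0$ and a nonempty finite set
$F_i\subseteq M$ such that $h_i$ agrees with $h$ on $B_Z$ and
$h_i\in Q(q(t_{F_i}^{k-1}\vee t_\delta^i))$.
\end{claim}

\begin{cproof}
For $i=n$, we take $h_n=h$ and any $F_n$. Suppose that $i\geqslant1$ and that $h_i$,
$F_i$ have been found. Consider the polynomial
 \[
 r(z)=q\bigl(t_{F_i}^{k-1}\vee t_\delta^{i-1}\vee(z\wedge t_\delta^i)\bigr)
 \]
of $K$. Then $h_i\in Q(r(e))$. Let $W$ be a finite set on which $Q(r(e))$ depends.
The induction hypothesis on $k$, applied to $r$ and $M\setminus W$, gives a nonempty
finite set $F\subseteq M\setminus W$ such that
 \begin{equation}\label{Eq:IH}
 Y_0\cap Q(r(e))\subseteq Q(r(t_F^k)).
 \end{equation}
Put $d_0=\delta^{(i)}$ and $d_1=\bigvee_{w\in F}w^{(k)}$. By \eqref{Eq:Chain}, the
polynomial $r$ is constant modulo $\gamma(d_0)$, while $t_F^k$ and $t_F^{k-1}$ are
congruent modulo $\gamma(d_1)$. Therefore
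 \begin{equation}\label{Eq:Both}
 r(t_F^k)\equiv r(t_F^{k-1})\quad\text{modulo both }\gamma(d_0)\text{ and }
 \gamma(d_1).
 \end{equation}

Let $\sigma$ be the endomorphism of $B$ that substitutes a constant for $\delta$ in
such a way that $\sigma(d_0)=0$, and that fixes all other generators. Let $\tau$ be
the endomorphism that substitutes constants for the members of $F$ in such a way
that $\tau(d_1)=0$, and that fixes all other generators. Both map every subalgebra of
the form $B_X$ into itself. We define a linear form by
 \[
 h_{i-1}(b)=h_i(\sigma(b))+h_i(\tau(b))+h_i(\sigma(\tau(b))),
 \qquad\text{for all }b\in B.
 \]
It has the following properties.
\begin{itemize}
\item[---] It vanishes on $B_N$, because $h_i$ does. So $h_{i-1}\in Y_0$.
\item[---] It agrees with $h_i$ on $B_Z$. Indeed, $\sigma$ is the identity on $B_Z$,
so the last two terms cancel there.
\item[---] It agrees with $h_i$ on $B_W$. Indeed, $\tau$ is the identity on $B_W$, so
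the first and last terms cancel there.
\item[---] It vanishes on $\dn(d_0\wedge d_1)$, because $\sigma$ and $\tau$ both do.
\end{itemize}
By the third property, $h_{i-1}\in Q(r(e))$. By the first property and
\eqref{Eq:IH}, $h_{i-1}\in Q(r(t_F^k))$. By the fourth property, \eqref{Eq:Both},
and Lemma~\ref{L:Q}(ii), $h_{i-1}\in Q(r(t_F^{k-1}))$. Finally, with
$F_{i-1}=F_i\cup F$, we have
 \[
 r(t_F^{k-1})\leqslant q(t_{F_{i-1}}^{k-1}\vee t_\delta^{i-1}).
 \]
Since $Q$ is isotone, $h_{i-1}$ and $F_{i-1}$ are as required.
\end{cproof}

As $t_\delta^0=a$ is the zero of $K$, the Claim gives
$h_0\in Q(q(t_{F_0}^{k-1}))$. This set depends on $Z$, and $h_0$ agrees with $h$ on
$B_Z$. Hence it contains $h$.
\end{proof}

\begin{theorem}\label{T:Neg}
The congruence lattice $D$ of the Boolean algebra $B\times C$ with the additional
operation $\varphi$ is not isomorphic to the congruence lattice of any lattice. The
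semilattice of compact elements of $D$ has cardinality $\aleph_2$ and is a weakly
distributive image of the Boolean algebra $B\times C$.
\end{theorem}

\begin{proof}
Suppose that $D\cong\Con L$. Lemma~\ref{L:Erode}, with $k=0$ and $q=\id$, yields
$Y_0\cap Q(e)\subseteq Q(a)$. This contradicts Lemma~\ref{L:Q}(i).

The elements $\gamma(b)$ are pairwise distinct, so $D$ has exactly $\aleph_2$
compact elements. Joins in $D$ are joins of ideals. Hence, if
$\gamma(x)\subseteq\alpha\vee\beta$, then $x=x_0\vee x_1$ for some $x_0\in\alpha$
and $x_1\in\beta$. So $\gamma$ is weakly distributive.
\end{proof}

By Huhn's theorem, the cardinal $\aleph_2$ cannot be lowered. A Boolean algebra is
isomorphic to its own semilattice of compact congruences, so the class of
representable semilattices is not closed under weakly distributive images.

Our last result uses both Theorem~\ref{T:Op} and Theorem~\ref{T:Neg}.

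\begin{theorem}\label{T:Ring}
There are a module and a unital ring, both of cardinality $\aleph_2$, whose
lattices of submodules, resp.\ of two-sided ideals, are distributive and not
isomorphic to the congruence lattice of any lattice.
\end{theorem}

\begin{proof}
Regard $B\times C$ as a module over the ring of additive endomorphisms generated by
$\varphi$ and the multiplications by elements of $B\times C$. Its submodule lattice
is $D$.

Next, consider the ring of triangular matrices
 \[
 R=\begin{pmatrix}C&C\otimes_{\FF}B&C\\0&B&B\\0&0&\FF\end{pmatrix}.
 \]
The entries carry their natural bimodule structures. The product of an entry
$c\otimes b$ in position $(1,2)$ and an entry $b'$ in position $(2,3)$ is
$c\,f(bb')$. This pairing is well defined because $f$ is linear. It is left
$C$-linear and $B$-balanced, so $R$ is associative.

By using the diagonal idempotents, we see that every ideal of $R$ is the direct sum
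of six components. Each component is a sub-bimodule of the corresponding entry,
hence an ideal of one of the Boolean rings $C$, $B$, $C\otimes_{\FF}B$, $\FF$. Sums
and intersections of ideals are computed componentwise, so the ideal lattice of $R$
is distributive. The ideals supported in positions $(2,3)$ and $(1,3)$ are given by
the ideals $I$ of $B$ and $J$ of $C$ with $f(I)\subseteq J$. They form an interval
isomorphic to $D$. If the ideal lattice of $R$ were isomorphic to the congruence
lattice of a lattice, then so would be $D$, by Theorem~\ref{T:Op}. This contradicts
Theorem~\ref{T:Neg}.
\end{proof}

\section{New open problems}\label{S:Pbs}

The operation $\varphi$ of Section~\ref{S:Neg} is neither isotone nor antitone.
This leaves an intermediate case.

\begin{problem}
Does Theorem~\ref{T:Op} extend to lattices with operators each of which is isotone
or antitone? In particular, is the congruence lattice of every ortholattice
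isomorphic to the congruence lattice of a lattice?
\end{problem}

It is not enough to add the dual intervals to the system of
Lemma~\ref{L:Intervals}, because the identity map from an interval to its dual is
not isotone.

\begin{problem}
Is there a group whose lattice of normal subgroups is distributive, but not
isomorphic to the congruence lattice of any lattice?
\end{problem}

By Theorem~\ref{T:Op}, it would suffice to find the lattice $D$ of
Section~\ref{S:Neg} as an interval in a distributive lattice of normal subgroups.

\end{document}
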